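\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{{\sf id}}
\newcommand{\slope}{{\sf sl}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{{\sf Im}\,}
\renewcommand{\Re}{{\sf Re}\,}
\numberwithin{equation}{section}

\begin{document}
\title[Iteration in convex domains]{A Denjoy--Wolff theorem for all bounded convex domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
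\begin{abstract}
We prove that the iterates of a fixed point free holomorphic self-map of an arbitrary bounded convex domain in $\C^2$ approach a single complex supporting line. This settles in dimension two the holomorphic analogue of the Karlsson--Nussbaum conjecture, which was known for the bidisc and under smoothness or strict convexity assumptions. A Julia lemma at the flat pieces of the boundary shows that the orbits of a counterexample would oscillate between the two sides of a corner. Rescaling at the corner, we prove that the iterates have a nonzero mean displacement, which excludes such an oscillation. As a corollary we obtain the same result for one-parameter semigroups.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The first thing one wants to know about a holomorphic self-map without fixed points is where its orbits go. In the unit disc $\D$, and in the unit ball, they all converge to one boundary point. This is the Denjoy--Wolff theorem, on which rest the classification of self-maps of the ball and the description of their canonical models in \cite{AB,Ar}.

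Let now $D\subset\C^d$ be a bounded convex domain and let $f\colon D\to D$ be holomorphic and without fixed points. A {\sl limit map} of $f$ is a locally uniform limit $\gamma\colon D\to\overline D$ of a subsequence of $(f^n)$. The {\sl target set} $T(f)$ is the union of the images of the limit maps, and it is contained in $\partial D$. It is a single point if $D$ is strictly convex, by work of Abate \cite{A88}, Budzy\'nska \cite{Bu} and Abate--Raissy \cite{AR}. In general it is larger: Bracci--\"Okten \cite{BO2} showed that this may happen even if $\partial D$ is smooth and contains no analytic disc. The question is then whether $T(f)$ lies in one flat piece of the boundary. For non-expanding maps of the Hilbert metric this is the conjecture of Karlsson and Nussbaum \cite{K2,N}. For holomorphic maps there are the following two classical answers.

\begin{theorem}[Herv\'e \cite{H}]\label{herve}
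If $f\colon\D^2\to\D^2$ is holomorphic and has no fixed point, then one of the two components of $f^n$ converges to a constant of modulus one.
\end{theorem}

\begin{theorem}[Abate--Raissy \cite{AR}, Zimmer \cite{Z}]\label{smooth}
Let $D\subset \C^d$ be a bounded convex domain with $C^{1,\alpha}$ boundary. If $f\colon D\to D$ is holomorphic and has no fixed point, then $T(f)$ is contained in a complex tangent hyperplane of $\partial D$.
\end{theorem}

Theorem \ref{smooth} is proved in \cite{AR} for $C^2$ boundaries and in \cite{Z} as stated. Its proof needs the supporting hyperplane at each boundary point to be unique, while the proof of Theorem \ref{herve} relies on the product structure. For a general convex domain, the method of horospheres only confines $T(f)$ to a union of flat pieces \cite{AR}. We refer to \cite{BO1} for a recent account of the open problems in this area, and to \cite{Vis} for recent work on $\C$-strictly convex domains. To our knowledge the question had no answer even for convex polytopes in $\C^2$.

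In this paper we answer it in dimension two, with no assumption on the boundary.

\begin{theorem}\label{main}
Let $D\subset\C^2$ be a bounded convex domain and let $f\colon D\to D$ be a holomorphic self-map without fixed points. Then there exists an affine complex line $L$, disjoint from $D$, such that
$${\rm dist}(f^n(z),L)\stackrel{n\to\infty}\longrightarrow 0$$
uniformly on compact subsets of $D$. In particular, the convex hull of $T(f)$ is contained in $\partial D$.
\end{theorem}

The proof is specific to dimension two, and we do not claim the statement in higher dimension.

The first part of the paper deals with flat pieces. If all limit maps are constant, or if the divergence rate $c(f)$ is positive, the conclusion holds in every dimension (Proposition \ref{easy}). Here we combine Wolff's lemma and a theorem of Karlsson \cite{K1} with the observation that the centre of a horofunction lies in a {\sl complex} hyperplane disjoint from $D$. In the remaining case $c(f)=0$ and some limit map covers an open subset of a complex line. We project $D$ along this line and uniformize the image, obtaining a function $U\colon D\to\H$ with values in the upper half-plane. We then prove a Julia inequality for all the functions $U\circ f^n$ (Proposition \ref{julia}).

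In the second part we consider what happens if the orbits do not converge to this line. They must then also return infinitely often near a second flat piece, and the two pieces form a corner at which $D$ is asymptotic to $\H^2$. As in \cite{Ar}, we bring the escaping dynamics back to a compact set by a time-dependent change of coordinates. Since $D$ need not have automorphisms, we use the dilations of $\H^2$, in the spirit of Valiron's renormalization \cite{Va}. On its own scale, each iterate $f^n$ is close to a translation by a vector $V(n)\in\R^2$, and the returns to the two pieces force $V(n)$ to point alternately along the two coordinate axes. A compactness argument cannot exclude this, since the direction of $V(n)$ could turn very slowly. The main step (Proposition \ref{summable}) is that the errors made at the different scales are summable. It follows that $V(n)/n$ has a nonzero limit, which is the desired contradiction.

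\part{Iteration near a face}

\section{Preliminaries}

We normalize the Kobayashi distance so that $k_\H(i,iy)=|\log y|$. Thus $\log\Im\Phi$ is $1$-Lipschitz for every holomorphic function $\Phi\colon X\to\H$ on a complex manifold.

\begin{definition}
The {\sl slope} of a holomorphic map $g\colon\H\to\H$ is
$$\slope(g)\coloneqq\inf_{\zeta\in\H}\frac{\Im g(\zeta)}{\Im\zeta}\in[0,\infty).$$
\end{definition}

\begin{remark}\label{classical}
The following facts are the half-plane forms of classical results of Schwarz--Pick, Julia, Wolff and Carath\'eodory (see \cite[Chapters 1.2 and 1.3]{A}).
\begin{enumerate}
\item The function $\Im g(iy)/y$ is non-increasing, and $g(t\zeta)/t\to\slope(g)\zeta$ locally uniformly as $t\to+\infty$.
\item If $\slope(h)>0$, then $\slope(g\circ h)=\slope(g)\,\slope(h)$.
\item If $g^n\to\infty$, then $\slope(g)\geq1$.
\item If $g(iy)\to\infty$ and $k_\H(g(i),g(iy))\geq\log y-C$ for all $y\geq1$, then $\slope(g)>0$.
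\end{enumerate}
\end{remark}

In the rest of this section $D\subset\C^d$ is a bounded convex domain and $k\coloneqq k_D$. Recall that $D$ is complete hyperbolic, hence taut. The map $(z,z')\mapsto(1-t)z+tz'$ is holomorphic from $D\times D$ to $D$, and thus
\begin{equation}\label{convex}
k((1-t)z+tz',w)\leq\max\{k(z,w),k(z',w)\},\quad 0\leq t\leq1.
\end{equation}

\begin{theorem}[Lempert \cite{L}, see also \cite{JP}]\label{lempert}
Let $z,w\in D$ and $Y\coloneqq e^{k(z,w)}$. There exist holomorphic maps $\varphi\colon\H\to D$ and $\Phi\colon D\to\H$ such that $\varphi(i)=z$, $\varphi(iY)=w$, $\Phi(z)=i$ and $\Phi(w)=iY$.
\end{theorem}

\begin{definition}
We use horofunctions in multiplicative form. A {\sl horofunction} is a function $v\colon D\to(0,\infty)$ which is a locally uniform limit
$$v(z)=\lim_{j\to\infty}e^{c_j-k(z,w_j)},$$
where $c_j\in\R$ and the sequence $(w_j)$ leaves every compact subset of $D$. The {\sl centre} of $v$ is the set
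$$W(v)\coloneqq\bigcap_{R>0}\overline{\{v>R\}}.$$
\end{definition}

Clearly $\log v$ is $1$-Lipschitz, and the sets $\{v>R\}$ are convex by (\ref{convex}).

\begin{lemma}\label{horo}
Let $v$ be a horofunction defined by the sequence $(w_j)$.
\begin{enumerate}
\item For all $z\in D$ there exists a holomorphic map $\varphi\colon\H\to D$ such that $\varphi(i)=z$ and $v(\varphi(iy))=y\,v(z)$ for all $y\geq1$.
\item There exists a holomorphic function $\Phi\colon D\to\H$ such that $v\leq\Im\Phi$.
\item The centre $W(v)$ is a compact convex subset of $\partial D$ which contains all the accumulation points of $(w_j)$.
\item If $\xi\in W(v)$, $z\in D$ and $0<t\leq1$, then $v(\xi+t(z-\xi))\geq v(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi_j,\Phi_j$ be given by Theorem \ref{lempert} for the pair $z,w_j$. Up to subsequences they converge to holomorphic maps $\varphi\colon\H\to D$ and $\Phi_\infty\colon D\to\H$. For $1\leq y\leq e^{k(z,w_j)}$ we have $k(\varphi_j(iy),w_j)=k(z,w_j)-\log y$, which gives (1). Moreover $\Im\Phi_j(z')\geq e^{k(z,w_j)-k(z',w_j)}$ for all $z'\in D$, which gives (2) with $\Phi=v(z)\Phi_\infty$.

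The centre is compact and convex, and it does not meet $D$ since $v$ is continuous. Let $\xi$ be an accumulation point of $(w_j)$. By (\ref{convex}) we have $k((1-t)w_j+tz,w_j)\leq k(z,w_j)$, hence $v(\xi+t(z-\xi))\geq v(z)$. Since $t$ can be arbitrarily small and, by (1), $v(z)$ can be arbitrarily large, we obtain $\xi\in W(v)$.

Finally, if $\xi\in W(v)$, choose $z_j\to\xi$ with $v(z_j)\geq v(z)$. Then $v((1-t)z_j+tz)\geq v(z)$, and (4) follows in the limit.
\end{proof}

\begin{proposition}\label{hull}
The complex affine hull of $W(v)$ is disjoint from $D$.
\end{proposition}
\begin{proof}
Let $\xi$ be a point in the relative interior of $W(v)$, and let $\xi+E$ be the real affine hull of $W(v)$. Assume that $\xi+a'+ia\in D$ for some $a,a'\in E$. For small $s>0$ the point $\xi-\frac{s}{1-s}a'$ lies in $W(v)$, and by convexity $\xi+isa\in D$. In particular $a\neq0$. After multiplying $a$ by a positive number we may assume that $\xi\pm a\in W(v)$ and that $\xi+i\theta a\in D$ for some $\theta>0$.

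Let $\Delta\subset\C$ be the closed triangle with vertices $-1,1,i\theta$, and let $\zeta_0\coloneqq i\theta/2$. Let $\Phi$ be as in Lemma \ref{horo}, and for $R>0$ choose $z_R\in D$ with $v(z_R)\geq R$. The function
$$u_R(\zeta)\coloneqq\Im\Phi\left(\tfrac12z_R+\tfrac12(\xi+\zeta a)\right)$$
is positive and harmonic in a neighborhood of $\Delta$. By (2) and (4) of Lemma \ref{horo}, $u_R\geq R$ on $[-1,1]$. Hence $u_R(\zeta_0)\to\infty$ as $R\to\infty$. This is impossible, because $\frac12\overline D+\frac12(\xi+\zeta_0a)$ is a compact subset of $D$.
\end{proof}

\begin{definition}
Let $f\colon D\to D$ be holomorphic. Its {\sl divergence rate} \cite{AB} is
$$c(f)\coloneqq\lim_{n\to\infty}\frac{k(z,f^n(z))}{n}.$$
The limit exists and is independent of $z\in D$.
\end{definition}

We collect three known results. The first is \cite[Theorem 2.4.20]{A}, the second is Wolff's lemma for convex domains \cite{AR}, and the third is \cite[Theorem 3.3]{K1}.

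\begin{theorem}\label{known}
Let $f\colon D\to D$ be holomorphic and without fixed points, and let $z_0\in D$.
\begin{enumerate}
\item The sequence $(f^n)$ is compactly divergent.
\item There exists a horofunction $v$ such that $v\circ f\geq v$.
\item There exists a horofunction $v$ such that $v(f^n(z_0))\geq e^{c(f)n}$ for all $n\geq0$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{easy}
Let $f\colon D\to D$ be holomorphic and without fixed points. If $c(f)>0$, or if all the limit maps of $f$ are constant, then $T(f)$ is contained in an affine complex hyperplane disjoint from $D$.
\end{proposition}
\begin{proof}
By Proposition \ref{hull} and the Hahn--Banach theorem, it is enough to find a horofunction $v$ with $T(f)\subset W(v)$. If $c(f)>0$, take $v$ as in (3) of Theorem \ref{known}. Since $\log v$ is $1$-Lipschitz, $v(f^n(z))\to\infty$ for all $z\in D$, and we are done.

If all the limit maps are constant, take $v$ as in (2). Let $f^{n_j}\to\xi$ and let $R>0$. Choosing $z$ with $v(z)>R$, we have $v(f^{n_j}(z))>R$ for all $j$. Hence $\xi\in\overline{\{v>R\}}$.
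\end{proof}

\section{A Julia lemma at a face}\label{faces}

From now on $D\subset\C^2$ is a bounded convex domain.

\begin{definition}
Let $L$ be an affine complex line disjoint from $D$, and let $F$ be the interior of $\overline D\cap L$ relative to $L$. If $F\neq\varnothing$, we call $F$ an {\sl open face} of $D$. In this case $\overline F=\overline D\cap L$.
\end{definition}

\begin{remark}\label{inface}
The image of a nonconstant holomorphic map $\gamma\colon D\to\partial D$ is an open subset of an open face. Indeed, let $p$ be a complex affine function with $\Re p>0$ on $D$ which vanishes at a point of $\gamma(D)$. Then $p\circ\gamma\equiv0$ by the minimum principle, and $\gamma\colon D\to\{p=0\}$ is an open map.
\end{remark}

Fix an open face $F\subset L$, and choose affine coordinates $(p,q)$ such that $L=\{p=0\}$. The projection $P\coloneqq p(D)$ is a bounded convex planar domain with $0\in\partial P$. Let $\rho\colon\H\to P$ be a Riemann map whose homeomorphic extension to the closures satisfies $\rho(\infty)=0$. We call
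$$U\coloneqq\rho^{-1}\circ p\colon D\to\H$$
the {\sl height function} of $F$.

For $0<t<1$ set $m_t\coloneqq\rho^{-1}(t\rho)\colon\H\to\H$ and $\tau(t)\coloneqq\slope(m_t)$. Since $m_t^n=m_{t^n}\to\infty$, Remark \ref{classical} gives $\tau(t)\geq1$ and $\tau(t^n)=\tau(t)^n$. In particular
\begin{equation}\label{tau}
\tau(2^{-1/n})\stackrel{n\to\infty}\longrightarrow1.
\end{equation}

\begin{lemma}\label{box}
If $Q\subset\C$ is a domain such that $\{0\}\times Q\Subset F$, then $\eps P\times Q\subset D$ for all small $\eps>0$.
\end{lemma}
\begin{proof}
Let $(p,q)\in D$ and $q'\in Q$, and set $q''\coloneqq(q'-\eps q)/(1-\eps)$. If $\eps$ is small enough, independently of these points, then $(0,q'')\in F$. Thus $(\eps p,q')=\eps(p,q)+(1-\eps)(0,q'')\in D$.
\end{proof}

\begin{definition}
A holomorphic map $\chi\colon\H\to D$ is {\sl transversal to $F$} if $\slope(U\circ\chi)>0$ and all the accumulation points of $\chi(iy)$ as $y\to+\infty$ belong to $F$.
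\end{definition}

For example, if $(0,q_0)\in F$ and $\eps$ is small, then $\zeta\mapsto(\eps\rho(\zeta),q_0)$ is transversal to $F$.

\begin{lemma}\label{sigma}
Let $v$ be a horofunction and let $\chi$ be transversal to $F$. The limit
$$\sigma(v)\coloneqq\frac1{\slope(U\circ\chi)}\lim_{y\to\infty}\frac{v(\chi(iy))}{y}\in[0,\infty)$$
exists and does not depend on $\chi$.
\end{lemma}
\begin{proof}
The limit exists since $v(\chi(iy))/y$ is non-increasing. Let $\chi,\chi'$ be transversal to $F$. Precomposing them with dilations, we may assume that $U\circ\chi$ and $U\circ\chi'$ have slope $1$. Choose $Q$ and $\eps$ as in Lemma \ref{box}, in such a way that for large $y$ the second coordinates of $\chi(iy)$ and $\chi'(iy)$ lie in a compact subset $K\subset Q$.

We have $U(\chi(iy))/y\to i$, and $m_\eps(y\zeta)/y\to\tau(\eps)\zeta$ locally uniformly. By Hurwitz's theorem, for large $y$ we can write $U(\chi(iy))=m_\eps(\zeta_y)$ with $\zeta_y/y\to i/\tau(\eps)$. In other words, the first coordinate of $\chi(iy)$ is $\eps\rho(\zeta_y)$. The same holds for $\chi'$. The map $(\zeta,q)\mapsto(\eps\rho(\zeta),q)$ from $\H\times Q$ to $D$ does not increase distances. Hence, if $\log M$ is larger than the $k_Q$-diameter of $K$,
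$$\limsup_{y\to\infty}k(\chi(iy),\chi'(iMy))\leq\log M.$$
It follows that $\lim v(\chi'(iy))/y\leq\lim v(\chi(iy))/y$. We conclude by symmetry.
\end{proof}

\begin{lemma}\label{height}
Let $v$ be a horofunction whose centre meets $F$. Then $\sigma(v)>0$ and
$$v\leq\sigma(v)\,\Im U\quad\mbox{on }D.$$
\end{lemma}
\begin{proof}
Let $\xi=(0,q_0)\in W(v)\cap F$ and let $z\in D$. Let $\varphi=(\varphi_1,\varphi_2)$ be given by (1) of Lemma \ref{horo}, and set $\varphi^{(t)}\coloneqq\xi+t(\varphi-\xi)$. By (4) of the same lemma,
\begin{equation}\label{ray}
v(\varphi^{(t)}(iy))\geq y\,v(z),\quad y\geq1,\quad 0<t\leq1.
\end{equation}

We claim that $\slope(U\circ\varphi)>0$. Let $Q$ be a disc centered at $q_0$ with $\{0\}\times Q\Subset F$, and let $K\subset Q$ be a closed concentric disc. Choose $\eps$ so small that $\eps P\times Q\subset D$ and that the second coordinate of $\varphi^{(\eps)}$ takes values in $K$. Since $K$ has finite $k_Q$-diameter, (\ref{ray}) yields $c>0$ such that
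\begin{equation}\label{slab}
v(\eps\varphi_1(iy),q)\geq cy,\quad y\geq1,\quad q\in K.
\end{equation}
If $p_\infty$ is an accumulation point of $\varphi_1(iy)$ as $y\to\infty$, then $W(v)$ contains $\{\eps p_\infty\}\times K$. It also contains $\xi$, and by Proposition \ref{hull} its complex affine hull is not $\C^2$. Hence $p_\infty=0$, that is, $U(\varphi(iy))\to\infty$. Moreover $p\mapsto\log v(\eps p,q_0)$ is $1$-Lipschitz for $k_P$, so (\ref{slab}) gives
$$k_P(\varphi_1(i),\varphi_1(iy))\geq\log y-C.$$
The claim follows from (4) of Remark \ref{classical}.

The accumulation points of $\varphi(iy)$ lie in $\overline F$. Hence for $t<1$ the map $\varphi^{(t)}$ is transversal to $F$, with $U\circ\varphi^{(t)}=m_t\circ U\circ\varphi$. By (\ref{ray}),
$$v(z)\leq\sigma(v)\,\tau(t)\,\slope(U\circ\varphi)\leq\sigma(v)\,\tau(t)\,\Im U(z).$$
The result follows from (\ref{tau}).
\end{proof}

\begin{proposition}\label{julia}
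Let $f\colon D\to D$ be holomorphic with $c(f)=0$, and assume that the image of some limit map of $f$ is contained in $F$. Then for every $\chi$ transversal to $F$,
$$\slope(U\circ f^n\circ\chi)\geq\slope(U\circ\chi),\quad\forall\ n\geq0.$$
\end{proposition}
\begin{proof}
Let $f^{n_j}\to\gamma$ with $\gamma(D)\subset F$. Fix $z_0\in D$, and set $z_n\coloneqq f^n(z_0)$ and $\ell_n\coloneqq k(z_0,z_n)$. Notice that $k(z_{n_j},z_{n_j+m})\leq\ell_m$. By a diagonal argument we may assume that the horofunctions
$$v_m(z)\coloneqq\lim_{j\to\infty}e^{\ell_{n_j}-k(z,z_{n_j+m})}$$
exist for all $m\geq0$. They satisfy
$$v_m\leq e^{\ell_m}v_0,\qquad v_{m+n}\circ f^n\geq v_m.$$
Since $z_{n_j+m}\to\gamma(z_m)\in F$, the centre of $v_m$ meets $F$. Set $\sigma_m\coloneqq\sigma(v_m)$. By Lemma \ref{height} we have $\sigma_m>0$ and
$$\sigma_{m+n}\,\Im U(f^n(\chi(iy)))\geq v_m(\chi(iy)).$$
Let $\kappa\coloneqq\slope(U\circ f^n\circ\chi)/\slope(U\circ\chi)$. Dividing by $y$ and letting $y\to\infty$, we obtain $\kappa\geq\sigma_m/\sigma_{m+n}$ for all $m\geq0$. The product of these inequalities for $m=0,n,\dots,(N-1)n$ is
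$$\kappa^N\geq\frac{\sigma_0}{\sigma_{Nn}}\geq e^{-\ell_{Nn}}.$$
Since $c(f)=0$, letting $N\to\infty$ gives $\kappa\geq1$.
\end{proof}

\part{Iteration near a corner}

\section{Preliminaries}

We write points of $\H^2$ as $x=(x_1,x_2)$, with $\Re x,\Im x\in\R^2$, and we set $\e\coloneqq(i,i)$. The index $\nu$ always ranges over $\{1,2\}$, and $\|\cdot\|$ is the maximum norm. If $G$ is a map defined on $\H$ or on $\H^2$ and $t>0$, we set
$$G^{[t]}(x)\coloneqq\frac{G(tx)}{t}.$$

\begin{definition}\label{corner}
Let $X$ be a complex manifold and let $f\colon X\to X$ be holomorphic. A {\sl corner} for $f$ is a pair of holomorphic maps $U\colon X\to\H^2$ and $\iota\colon\H^2\to X$, with $U$ injective, such that
\begin{enumerate}
\item $U(\iota(x))=(J_1(x_1),J_2(x_2))$, where $J_1,J_2\colon\H\to\H$ have slope $1$,
\item $\Im U_\nu(f^n(\iota(x)))\geq\Im x_\nu$ for all $x\in\H^2$, $n\geq0$ and $\nu=1,2$.
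\end{enumerate}
The corner is {\sl recurrent} if for both values of $\nu$ the sequence $\big(U_\nu(f^n(\iota(\e)))\big)_{n\geq0}$ has an accumulation point in $\H$.
\end{definition}

Sections \ref{rescaled} and \ref{mean} are devoted to the proof of the following result.

\begin{theorem}\label{nocorner}
A holomorphic self-map whose iterates are compactly divergent has no recurrent corner.
\end{theorem}

We need two lemmas. The first measures how far a map of slope $1$ is from being affine at a given scale.

\begin{lemma}\label{affine}
Let $J\colon\H\to\H$ be holomorphic with slope $1$, and write $J^{[t]}(i)=\beta(t)+i\alpha(t)$, so that $\alpha(t)\geq1$. There exists a function $\eps\colon[1,\infty)\to[0,\infty)$, tending to $0$ at infinity, such that
\begin{enumerate}
\item for every compact $Q\subset\H$ we have $|J^{[t]}(\zeta)-\alpha(t)\zeta-\beta(t)|\leq C_Q\,\eps(t)$ on $Q$,
\item if $1\leq\lambda\leq\Lambda$, then $\eps(\lambda t)\leq\Lambda\eps(t)$ and $|\alpha(\lambda t)-\alpha(t)|\leq C_\Lambda\eps(t)$,
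\item $\sum_s\eps(T_s)<\infty$ for every sequence $(T_s)$ in $[1,\infty)$ with $\liminf T_{s+1}/T_s>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Nevanlinna's representation,
$$J(\zeta)=\zeta+b+\int_\R\left(\frac1{r-\zeta}-\frac r{1+r^2}\right)d\mu(r),$$
where $b\in\R$ and $\mu$ is a positive measure with $\int(1+r^2)^{-1}d\mu<\infty$. Set
$$\eps(t)\coloneqq\int_\R\frac{t}{(|r|+t)^3}\,d\mu(r).$$
For $\zeta$ in a compact subset of $\H$, the numbers $|r-t\zeta|$ and $|r|+t$ are comparable. Hence
$$(J^{[t]})''(\zeta)=\int\frac{2t\,d\mu(r)}{(r-t\zeta)^3}=O(\eps(t)),\qquad (J^{[t]})'(i)-\alpha(t)=\int\frac{2it\,d\mu(r)}{(r-it)(r^2+t^2)}=O(\eps(t)),$$
and (1) follows from Taylor's formula. The first inequality in (2) is clear, and the second is (1) at $\zeta=\lambda i$. Finally, (3) holds because $\sum_sT_s(|r|+T_s)^{-3}\leq C(1+|r|)^{-2}$.
\end{proof}

The second lemma is a form of the Schwarz lemma. It will be essential that the estimate is linear in $\eta$.

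\begin{lemma}\label{rigid}
Let $K,Q\subset\H^2$ be compact, with $\e$ in the interior of $K$. There exist $C,\eta_0>0$ with the following property. If $\Phi\colon\H^2\to\H$ is holomorphic and $u\coloneqq\Phi-x_\nu$ satisfies $\eta\coloneqq\sup_K|\Im u|\leq\eta_0$, then
$$|\Im u|+|\partial_1u|+|\partial_2u|\leq C\eta\quad\mbox{on }Q.$$
\end{lemma}
\begin{proof}
Say $\nu=1$. All the estimates below are uniform on compact subsets. Adding a real constant to $\Phi$, we may assume that $u(\e)=O(\eta)$. By the gradient estimate for harmonic functions, $\partial_1u(\e)=O(\eta)$. The Cayley transform turns $\Phi$ into a map $\Psi\colon\D^2\to\D$. Set $a(w)\coloneqq\Psi(0,w)$ and $b(w)\coloneqq\partial_1\Psi(0,w)$. Then $a(0)=O(\eta)$ and $b(0)=1+O(\eta)$.

If $\psi\colon\D\to\overline\D$ is holomorphic and $\psi(0)=1+O(\eta)$, then $\psi=1+O(\eta)$, because $\Re(1-\psi)\geq0$. In particular $b=1+O(\eta)$. The Schwarz--Pick lemma in the bidisc gives
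$$|b(w)|+(1-|w|^2)|a'(w)|\leq1,$$
hence $a=O(\eta)$. Applying the same observation to
$$\psi(z)\coloneqq\frac1z\cdot\frac{\Psi(z,w)-a(w)}{1-\overline{a(w)}\Psi(z,w)},\qquad\psi(0)=\frac{b(w)}{1-|a(w)|^2},$$
we obtain $\Psi(z,w)=z+O(\eta)$. Thus $u=O(\eta)$, and we conclude by the Cauchy estimates.
\end{proof}

\section{Rescaled iteration}\label{rescaled}

In this section and in the next one we assume that $(f^n)$ is compactly divergent and that $(U,\iota)$ is a recurrent corner for $f$. Set
$$z_n\coloneqq f^n(\iota(\e)),\qquad A\coloneqq\max_\nu\,\liminf_{n\to\infty}\Im U_\nu(z_n)\in[1,\infty),$$
and
$$G_n\coloneqq U\circ f^n\circ\iota\colon\H^2\to\H^2,\qquad J\coloneqq G_0=(J_1,J_2).$$

As $t\to\infty$ we have $J^{[t]}\to\id$ locally uniformly. Hence, on any given compact set and for large $t$, the map $J^{[t]}$ is injective and has an inverse branch which tends to the identity. Using this branch we define
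$$g_n^{[t]}\coloneqq(J^{[t]})^{-1}\circ G_n^{[t]}.$$
We shall use these maps when $t$ is large and $G_n^{[t]}(\e)$ stays bounded. Then, by (2) of Definition \ref{corner}, the maps $G_n^{[t]}$ send each compact set into a fixed compact subset of $\H^2$. So $g_n^{[t]}$ is defined on any given compact set for large $t$, and $g_n^{[t]}-G_n^{[t]}\to0$ there. Since $U$ is injective,
\begin{equation}\label{conj}
f^n(\iota(tx))=\iota(t\,g_n^{[t]}(x)).
\end{equation}
It follows that
\begin{equation}\label{cocycle}
G_{m+n}^{[t]}=G_m^{[t]}\circ g_n^{[t]},\qquad g_{m+n}^{[t]}=g_m^{[t]}\circ g_n^{[t]},\qquad g_n^{[\lambda t]}(x)=\frac{g_n^{[t]}(\lambda x)}\lambda.
\end{equation}

The orbit $(z_n)$ need not stay in $\iota(\H^2)$. We therefore follow it with a sequence of points obtained by alternately iterating $f$ and moving upwards in $\H^2$. Recurrence bounds the total height that such a sequence can gain.

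\begin{lemma}\label{relay}
Let $t\geq1$ and $x^0\coloneqq t\e$. Assume that for $0\leq r<s$ we are given $w^r,x^{r+1}\in\H^2$, an integer $n_r\geq0$ and a number $\lambda_r\geq1$ such that
$$f^{n_r}(\iota(x^r))=\iota(w^r),\qquad x^{r+1}=\Re w^r+i\lambda_r\,\Im w^r.$$
Then $\Im x^s_\nu\leq A\,t\,\lambda_0\cdots\lambda_{s-1}$ for $\nu=1,2$.
\end{lemma}
\begin{proof}
We have $k_{\H^2}(\e,x^0)=\log t$ and $k_{\H^2}(w^r,x^{r+1})=\log\lambda_r$. Set $N\coloneqq n_0+\dots+n_{s-1}$ and $\Lambda\coloneqq t\lambda_0\cdots\lambda_{s-1}$. By induction on $s$ we obtain $k_X(z_N,\iota(x^s))\leq\log\Lambda$. Hence for all $m\geq0$,
$$\Im x^s_\nu\leq\Im U_\nu(f^m(\iota(x^s)))\leq\Lambda\,\Im U_\nu(z_{N+m}).$$
Take the lower limit as $m\to\infty$.
\end{proof}

\begin{lemma}\label{translation}
Assume that $t_j\to\infty$, that $n_j\geq0$, and that $G_{n_j}^{[t_j]}(\e)$ is bounded. Then a subsequence of $(G_{n_j}^{[t_j]})$ converges locally uniformly to a translation $x\mapsto x+b$ with $b\in\R^2$.
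\end{lemma}
\begin{proof}
We may assume that $G_{n_j}^{[t_j]}$, and hence $g_{n_j}^{[t_j]}$, converges to a holomorphic map $\Phi\colon\H^2\to\H^2$. The pluriharmonic functions $\Im\Phi_\nu-\Im x_\nu$ are non-negative. It is enough to show that they vanish at some point.

Define $y^0\coloneqq(1,1)$ and $y^{r+1}\coloneqq\Im\Phi(iy^r)$. Both coordinates of $y^r$ are non-decreasing in $r$. Fix $s\geq1$ and indices $j_0<\dots<j_s$. We apply Lemma \ref{relay} with
$$t=t_{j_0},\qquad\lambda_r=t_{j_{r+1}}/t_{j_r},\qquad w^r=t_{j_r}\,g_{n_{j_r}}^{[t_{j_r}]}(x^r/t_{j_r}),$$
which is possible by (\ref{conj}). If $j_0$ and all the ratios $\lambda_r$ tend to infinity, then by induction on $r$ we have $x^r/t_{j_r}\to iy^r$. Hence $y^s_\nu\leq A$. Therefore $(y^s)$ converges to a point $y^*$ with positive coordinates, and $\Im\Phi(iy^*)=y^*$.
\end{proof}

For fixed $n$, by Remark \ref{classical} the point $G_n^{[T]}(\e)$ has a purely imaginary limit as $T\to\infty$. By Lemma \ref{translation} this limit is $\e$. We can thus give the following definition.

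\begin{definition}
The {\sl scale} of $f^n$ is
$$t(n)\coloneqq\inf\{t\geq1:\|G_n^{[T]}(\e)-\e\|\leq1\mbox{ for all }T\geq t\},$$
and the {\sl displacement} of $f^n$ is $V(n)\coloneqq t(n)\,\Re G_n^{[t(n)]}(\e)\in\R^2$. Notice that $\|V(n)\|\leq t(n)$.
\end{definition}

\begin{proposition}\label{soft}
The following hold.
\begin{enumerate}
\item If $T_j\to\infty$ and $t(n_j)=O(T_j)$, then $G_{n_j}^{[T_j]}(x)-x-V(n_j)/T_j\to0$ locally uniformly.
\item As $n\to\infty$, we have $t(n)\to\infty$ and $\|V(n)\|/t(n)\to1$.
\item $V(n+m)=V(n)+V(m)+o(\max\{t(n),t(m)\})$ as $\max\{n,m\}\to\infty$.
\item For each $\nu$ there is a sequence $n_j\to\infty$ such that $V_\nu(n_j)=o(t(n_j))$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Passing to subsequences, we may assume that $t(n_j)/T_j$ converges. If the limit is positive, apply Lemma \ref{translation} with $t_j=t(n_j)$ and rescale. If it is zero, then $V(n_j)/T_j\to0$, and by Lemma \ref{translation} we may assume that $G_{n_j}^{[T_j]}$ converges to a translation $x+b$. For every $r>0$ we eventually have $rT_j\geq t(n_j)$, and thus $\|b\|/r\leq1$. Hence $b=0$.

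(2) Assume that $t(n)$ is bounded on an infinite set $S$ of integers. By (1), $G_n^{[T]}(\e)\to\e$ as $T\to\infty$, uniformly in $n\in S$. For a fixed large $T$, formula (\ref{conj}) then shows that the points $f^n(\iota(T\e))$, $n\in S$, lie in a compact subset of $X$. This contradicts compact divergence. So $t(n)\to\infty$. If $t(n)>1$, then $\|G_n^{[t(n)]}(\e)-\e\|=1$ by continuity, and the second assertion follows from (1).

(3) Let $T\coloneqq\max\{t(n),t(m)\}$, which tends to infinity by (2). By (1) and (\ref{cocycle}), uniformly in $T'\geq T$,
$$G_{n+m}^{[T']}(\e)=\e+\frac{V(n)+V(m)}{T'}+o(1).$$
Taking $T'\geq3T$ we see that eventually $t(n+m)\leq3T$. Thus (1) applies to $n+m$ at the scale $T$, and we compare with the previous formula for $T'=T$.

(4) By recurrence there is a sequence $n_j\to\infty$ along which the $\nu$-th component of $G_{n_j}(\e)$ stays in a compact subset of $\H$. By the Schwarz--Pick lemma, the $\nu$-th component of $G_{n_j}^{[T]}(\e)$ is bounded by a constant $C$ independent of $j$ and of $T\geq1$. For $\eta>0$, (1) with $T_j=\eta\,t(n_j)$ gives $\limsup|V_\nu(n_j)|/t(n_j)\leq C\eta$.
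\end{proof}

\section{The mean displacement}\label{mean}

Let $\alpha_\nu,\beta_\nu$ be the functions associated with $J_\nu$ by Lemma \ref{affine}, and let $\eps$ be the sum of the two corresponding error functions. Consider the convex compact sets
$$K\coloneqq\left\{|\Re x_\nu|\leq1,\ \tfrac12\leq\Im x_\nu\leq2A\right\},\qquad K'\coloneqq\left\{|\Re x_\nu|\leq2,\ \tfrac14\leq\Im x_\nu\leq4A\right\},$$
where the conditions are required for both values of $\nu$.

Let $0<\delta\leq1/8$ and let $M\geq2$ be an integer. We shall choose first $\delta$ and then $M$. Set
$$n_s\coloneqq M^s,\qquad T_s\coloneqq t(n_s)/\delta,\qquad\lambda_s\coloneqq T_{s+1}/T_s,\qquad\eps_s\coloneqq\eps(T_s).$$
By Proposition \ref{soft} we have $V(mn_s)=mV(n_s)+o(T_s)$ for $1\leq m\leq M$. Hence $\lambda_s\to M$, so that $\sum\eps_s<\infty$. Moreover, locally uniformly and for $0\leq m\leq M$,
\begin{equation}\label{near}
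g_{mn_s}^{[T_s]}(x)=x+m\frac{V(n_s)}{T_s}+o(1),\qquad\frac{\|V(n_s)\|}{T_s}\to\delta.
\end{equation}

We compare the iterate $f^{n_s}$ at two consecutive scales. Set
$$d_s\coloneqq g_{n_s}^{[T_s]}-\id,\qquad\hat d_s\coloneqq g_{n_s}^{[T_{s+1}]}-\id,$$
and
$$N_{s,\nu}\coloneqq\sup_K|\Im d_{s,\nu}|,\qquad\hat N_{s,\nu}\coloneqq\sup_K|\Im\hat d_{s,\nu}|.$$
These numbers tend to zero by (\ref{near}) and (\ref{cocycle}). In what follows $s$ is always large, and constants do not depend on $\delta$ or $M$ unless they are denoted by $C_M$.

\begin{lemma}\label{gradient}
For every compact $Q\subset\H^2$ there exists $C_Q$ such that, on $Q$ and for large $s$,
\begin{align*}
|\Im d_{s,\nu}|+|\partial_1d_{s,\nu}|+|\partial_2d_{s,\nu}|&\leq C_Q(N_{s,\nu}+\eps_s),\\
|\Im\hat d_{s,\nu}|+|\partial_1\hat d_{s,\nu}|+|\partial_2\hat d_{s,\nu}|&\leq C_Q(\hat N_{s,\nu}+\eps_{s+1}).
\end{align*}
\end{lemma}
\begin{proof}
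Let $t$ be $T_s$ or $T_{s+1}$, and write $g\coloneqq g_{n_s}^{[t]}$ and $G\coloneqq G_{n_s}^{[t]}=J^{[t]}\circ g$. The map $g$ is asymptotic to a real translation of norm at most $1/8$. By Lemma \ref{affine}, on every compact set,
\begin{equation}\label{Gg}
G_\nu=\alpha_\nu(t)\,g_\nu+\beta_\nu(t)+O(\eps(t)).
\end{equation}
The function $\Phi\coloneqq(G_\nu-\beta_\nu(t))/\alpha_\nu(t)$ maps all of $\H^2$ into $\H$. By (\ref{Gg}) and the Cauchy estimates, $\Phi-g_\nu$ and its derivatives are $O(\eps(t))$ on compact sets. Apply Lemma \ref{rigid} to $\Phi$.
\end{proof}

We now fix $\delta\leq1/8$ such that $4C_{K'}\delta\leq1$. The next lemma says that the error made by $f^{n_s}$ at the scale $T_{s+1}$ is multiplied by about $M$ under $M$ iterations.

\begin{lemma}\label{time}
For large $s$ we have $\hat N_{s,\nu}\leq\frac2MN_{s+1,\nu}+\eps_{s+1}$.
\end{lemma}
\begin{proof}
Let $x\in K$ and set $x^m\coloneqq g_{mn_s}^{[T_{s+1}]}(x)$ for $0\leq m\leq M$. By (\ref{near}) we have $\|x^m-x\|\leq2\delta$ for large $s$, and thus $x^m\in K'$. By (\ref{cocycle}),
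$$d_{s+1}(x)=x^M-x=\sum_{m=0}^{M-1}\hat d_s(x^m).$$
By Lemma \ref{gradient},
$$|\hat d_{s,\nu}(x^m)-\hat d_{s,\nu}(x)|\leq2\delta C_{K'}(\hat N_{s,\nu}+\eps_{s+1})\leq\tfrac12(\hat N_{s,\nu}+\eps_{s+1}).$$
Taking imaginary parts and the supremum over $x\in K$, we obtain
$$M\hat N_{s,\nu}\leq N_{s+1,\nu}+\tfrac M2(\hat N_{s,\nu}+\eps_{s+1}),$$
which is the assertion.
\end{proof}

\begin{lemma}\label{gain}
There exists $C_1>0$ such that, if $M$ is large enough, then for large $s$ and for all $\xi\in K$,
\begin{equation}\label{key}
N_{s,\nu}\leq C_1\,\Im d_{s,\nu}(\xi)+\tfrac12N_{s+1,\nu}+C_M\eps_s.
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in K'$ and set $x'\coloneqq\lambda_s^{-1}\Re x+i\,\Im x\in K'$. The $\nu$-th component of
$$\zeta\mapsto G_{n_s}^{[T_s]}(\Re x+\zeta\,\Im x)$$
is a holomorphic self-map of $\H$. Comparing its values at $i$ and at $i\lambda_s$ by means of (1) of Remark \ref{classical}, we obtain
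$$\Im\big(G_{n_s}^{[T_s]}\big)_\nu(x)\geq\Im\big(G_{n_s}^{[T_{s+1}]}\big)_\nu(x').$$
We insert (\ref{Gg}) on both sides, and we use (2) of Lemma \ref{affine} and $\Im x'=\Im x$. This gives
$$\Im d_{s,\nu}(x)\geq\Im\hat d_{s,\nu}(x')-C_M\eps_s.$$
By Lemmas \ref{gradient} and \ref{time} it follows that
$$\Im d_{s,\nu}\geq-\eta\quad\mbox{on }K',\qquad\mbox{where}\quad\eta\coloneqq\frac{2C_{K'}}MN_{s+1,\nu}+C_M\eps_s.$$
The function $\Im d_{s,\nu}+\eta$ is pluriharmonic and non-negative on $K'$, and $K$ is contained in the interior of $K'$. By Harnack's inequality there is a constant $C_1$, depending only on $K$ and $K'$, such that for all $\xi\in K$,
$$N_{s,\nu}\leq\sup_K(\Im d_{s,\nu}+\eta)+\eta\leq C_1\,\Im d_{s,\nu}(\xi)+(C_1+1)\eta.$$
It is enough to take $M\geq4C_{K'}(C_1+1)$.
\end{proof}

We fix $M$ as in Lemma \ref{gain}.

\begin{proposition}\label{summable}
For $\nu=1,2$ we have $\sum_sN_{s,\nu}<\infty$.
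\end{proposition}
\begin{proof}
Choose $s_0$ so large that for all $s\geq s_0$ and both values of $\nu$, inequality (\ref{key}) holds and
$$\lambda_s\geq\tfrac32,\qquad\sup_K\|d_s\|\leq\tfrac14,\qquad\tfrac12N_{s+1,\nu}+C_M\sum_{r\geq s_0}\eps_r\leq\frac{C_1}2.$$
Set $\xi^{s_0}\coloneqq\e$ and, as long as $\xi^s\in K$, define
$$\xi^{s+1}\coloneqq\lambda_s^{-1}\Re g_{n_s}^{[T_s]}(\xi^s)+i\,\Im g_{n_s}^{[T_s]}(\xi^s).$$
Assume that $\xi^{s_0},\dots,\xi^s\in K$. We claim that $\xi^{s+1}\in K$.

Clearly $|\Re\xi^{s+1}_\nu|\leq1$. By (\ref{conj}), the points $T_r\xi^r$ form a sequence as in Lemma \ref{relay}, starting at $T_{s_0}\e$. Hence $\Im\xi^{s+1}_\nu\leq A$. For the lower bound, notice that
$$\Im d_{r,\nu}(\xi^r)=\Im\xi^{r+1}_\nu-\Im\xi^r_\nu.$$
Adding the inequalities (\ref{key}) at the points $\xi^r$, for $s_0\leq r\leq s$, we obtain
\begin{equation}\label{telescope}
\frac12\sum_{r=s_0}^sN_{r,\nu}\leq C_1(\Im\xi^{s+1}_\nu-1)+\frac{C_1}2.
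\end{equation}
The left-hand side is non-negative, so $\Im\xi^{s+1}_\nu\geq1/2$, and the claim is proved.

Therefore (\ref{telescope}) holds for all $s\geq s_0$, and its right-hand side is at most $C_1A$.
\end{proof}

\begin{proposition}\label{velocity}
The sequence $V(n)/n$ converges to a nonzero vector $b\in\R^2$.
\end{proposition}
\begin{proof}
Set $\omega_s\coloneqq N_{s,1}+N_{s,2}+\eps_s$, so that $\sum\omega_s<\infty$. By (\ref{near}), the points $g_{mn_s}^{[T_s]}(\lambda_s\e)$ with $0\leq m\leq M$ lie in a fixed convex compact subset of $\H^2$ containing $\e$. On this set $d_s=d_s(\e)+O(\omega_s)$ by Lemma \ref{gradient}. Hence by (\ref{cocycle}),
$$\lambda_sd_{s+1}(\e)=g_{n_{s+1}}^{[T_s]}(\lambda_s\e)-\lambda_s\e=\sum_{m=0}^{M-1}d_s\big(g_{mn_s}^{[T_s]}(\lambda_s\e)\big)=Md_s(\e)+O(\omega_s).$$
Set $b_s\coloneqq T_sd_s(\e)/n_s$. Since $\|d_s(\e)\|\to\delta$, the previous formula gives
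$$\|b_{s+1}-b_s\|=O(\omega_s\|b_s\|).$$
Thus $(b_s)$ converges to a vector $b\neq0$. By (\ref{near}) we have $V(n_s)/n_s\to b$, and in particular $b\in\R^2$.

It remains to pass from the powers of $M$ to all the integers. Set
$$E_s\coloneqq\frac1{n_s}\max_{n<n_s}\|V(n)-nb\|.$$
If $n_s\leq n<n_{s+1}$, write $n=mn_s+r$ with $1\leq m<M$ and $0\leq r<n_s$. We have $V(mn_s)=mn_sb+o(n_s)$. By (2) of Proposition \ref{soft}, both $t(mn_s)$ and $t(r)$ are $O((1+E_s)n_s)$. By (3) of the same proposition,
$$\|V(n)-nb\|\leq E_sn_s+o(1)(1+E_s)n_s,$$
uniformly in $n$. Hence $E_{s+1}\leq E_s/M+o(1)(1+E_s)$, which implies $E_s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocorner}]
Assume that a recurrent corner exists. By Proposition \ref{velocity} and (2) of Proposition \ref{soft}, we have $V(n)/t(n)\to b/\|b\|$. By (4) of Proposition \ref{soft}, both coordinates of this unit vector vanish, which is absurd.
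\end{proof}

\section{Convex domains in \texorpdfstring{$\C^2$}{C2}}

\begin{proposition}\label{build}
Let $D\subset\C^2$ be a bounded convex domain, and let $f\colon D\to D$ be a holomorphic self-map without fixed points such that $c(f)=0$. Let $\gamma_1$ be a nonconstant limit map of $f$, and let $L_1$ be the complex line containing its image. If $T(f)\not\subset L_1$, then $f$ has a recurrent corner.
\end{proposition}
\begin{proof}
By Theorem \ref{known} and Remark \ref{inface}, the image of $\gamma_1$ is an open subset of an open face $F_1\subset L_1$. Write $L_1=\{p_1=0\}$, let $U_1=\rho_1^{-1}\circ p_1$ be the height function of $F_1$, and let $\chi_1$ be transversal to $F_1$. By assumption there is a limit map $\gamma_2$ with $p_1\circ\gamma_2\not\equiv0$.

Set $a\coloneqq\slope(U_1\circ\chi_1)>0$. By Proposition \ref{julia},
\begin{equation}\label{lower}
\Im U_1(f^n(\chi_1(\zeta)))\geq a\,\Im\zeta,\quad\forall\ n\geq0.
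\end{equation}
Hence $p_1(\gamma_2(\chi_1(iy)))\to0$ as $y\to\infty$, and so $p_1\circ\gamma_2$ is not constant. It therefore takes values in $p_1(D)$, and $\Gamma_1\coloneqq\rho_1^{-1}\circ p_1\circ\gamma_2$ is a holomorphic map from $D$ to $\H$. It is a limit of a subsequence of $(U_1\circ f^n)$, and by (\ref{lower}) we have $\slope(\Gamma_1\circ\chi_1)>0$.

The image of $\gamma_2$ lies in an open face $F_2\subset L_2=\{p_2=0\}$. Since $p_1$ is not constant on $L_2$, the pair $(p_1,p_2)$ is a system of affine coordinates. Let $U_2=\rho_2^{-1}\circ p_2$ be the height function of $F_2$ and let $\chi_2$ be transversal to $F_2$. Since $\gamma_1(D)$ is open in $L_1$, we have $p_2\circ\gamma_1\not\equiv0$. Exchanging the indices, we find that $\Gamma_2\coloneqq\rho_2^{-1}\circ p_2\circ\gamma_1\colon D\to\H$ is a limit of a subsequence of $(U_2\circ f^n)$, and that $\slope(\Gamma_2\circ\chi_2)>0$.

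The map $U\coloneqq(U_1,U_2)\colon D\to\H^2$ is injective. For $r_1,r_2>0$ define
$$\iota(x)\coloneqq\tfrac12\gamma_2(\chi_1(r_1x_1))+\tfrac12\gamma_1(\chi_2(r_2x_2)).$$
The set $\frac12F_2+\frac12F_1$ is open in $\C^2$ and contained in $\overline D$, hence in $D$. Thus $\iota$ maps $\H^2$ into $D$. Since $p_\nu\circ\gamma_\nu\equiv0$, we have
$$U_\nu(\iota(x))=m^{(\nu)}_{1/2}\big(\Gamma_\nu(\chi_\nu(r_\nu x_\nu))\big)\eqqcolon J_\nu(x_\nu),$$
where $m^{(\nu)}_{1/2}=\rho_\nu^{-1}(\frac12\rho_\nu)$. The map $J_\nu$ has positive slope, and we choose $r_\nu$ so that this slope is $1$.

Fix $x_2\in\H$. As $y\to\infty$, the point $\gamma_2(\chi_1(ir_1y))$ converges to the intersection point of $L_1$ and $L_2$, which therefore belongs to $\overline{F_1}$. Hence $\iota(iy,x_2)$ converges to a point of $F_1$, and the map $\iota(\cdot,x_2)$ is transversal to $F_1$. By Proposition \ref{julia},
$$\Im U_1(f^n(\iota(x)))\geq\Im x_1,\quad\forall\ n\geq0.$$
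The same holds for the second coordinate, so $(U,\iota)$ is a corner for $f$. It is recurrent, because $\Gamma_\nu(\iota(\e))\in\H$ is an accumulation point of the sequence $\big(U_\nu(f^n(\iota(\e)))\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Montel's theorem it is enough to find a line $L$ disjoint from $D$ which contains $T(f)$. If $c(f)>0$, or if all the limit maps are constant, such a line is given by Proposition \ref{easy}. Otherwise let $L$ be the line containing the image of a nonconstant limit map, which is disjoint from $D$ by Remark \ref{inface}. The iterates of $f$ are compactly divergent, so by Theorem \ref{nocorner} there is no recurrent corner for $f$. By Proposition \ref{build}, $T(f)\subset L$.
\end{proof}

\begin{corollary}
Let $D\subset\C^2$ be a bounded convex domain, and let $(f_t)_{t\geq0}$ be a continuous one-parameter semigroup of holomorphic self-maps of $D$ which is compactly divergent as $t\to\infty$. Then there exists an affine complex line $L$, disjoint from $D$, such that ${\rm dist}(f_t(z),L)\to0$ as $t\to\infty$, uniformly on compact subsets of $D$.
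\end{corollary}
\begin{proof}
The map $f_1$ has no fixed point. Let $L$ be the line given by Theorem \ref{main} for $f_1$. If $t=n+r$ with $0\leq r<1$, then $f_t=f_1^n\circ f_r$, and the maps $f_r$ send each compact subset of $D$ into a fixed compact subset.
\end{proof}

\begin{remark}
Dimension two is used in two places. First, a nonconstant limit map has its image in a face of codimension one, so that one height function controls the approach to the face. Second, two such faces give an injective map $U$ into $\H^2$, which is what makes (\ref{conj}) true.
\end{remark}

We conclude with two questions.

\begin{question}
Let $D\subset\C^3$ be a bounded convex domain and let $f\colon D\to D$ be holomorphic and without fixed points. Is $T(f)$ contained in a complex hyperplane disjoint from $D$?
\end{question}

\begin{question}
Theorem \ref{nocorner} does not involve convexity. Does Theorem \ref{main} hold for bounded $\C$-convex domains in $\C^2$?
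\end{question}

\begin{thebibliography}{99}
\bibitem{A88} M. Abate, {\sl Horospheres and iterates of holomorphic maps}, Math. Z. {\bf 198} (1988), 225--238.
\bibitem{A} M. Abate, {\sl Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Cosenza, 1989.
\bibitem{AR} M. Abate, J. Raissy, {\sl Wolff--Denjoy theorems in nonsmooth convex domains}, Ann. Mat. Pura Appl. {\bf 193} (2014), 1503--1518.
\bibitem{Ar} L. Arosio, {\sl Canonical models for the forward and backward iteration of holomorphic maps}, J. Geom. Anal. {\bf 27} (2017), 1178--1210.
\bibitem{AB} L. Arosio, F. Bracci, {\sl Canonical models for holomorphic iteration}, Trans. Amer. Math. Soc. {\bf 368} (2016), 3305--3339.
\bibitem{BO1} F. Bracci, A. Y. \"Okten, {\sl Some open questions and conjectures about visibility and iteration in bounded convex domains in $\C^N$}, Complex Anal. Synerg. {\bf 11} (2025), Paper No. 23.
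\bibitem{BO2} F. Bracci, A. Y. \"Okten, {\sl On the failure of the Denjoy--Wolff theorem in convex domains}, arXiv:2507.10298.
\bibitem{Bu} M. Budzy\'nska, {\sl A Denjoy--Wolff theorem in $\C^n$}, Nonlinear Anal. {\bf 75} (2012), 22--29.
\bibitem{H} M. Herv\'e, {\sl It\'eration des transformations analytiques dans le bicercle-unit\'e}, Ann. Sci. \'Ecole Norm. Sup. {\bf 71} (1954), 1--28.
\bibitem{JP} M. Jarnicki, P. Pflug, {\sl Invariant distances and metrics in complex analysis}, 2nd ed., De Gruyter, Berlin, 2013.
\bibitem{K1} A. Karlsson, {\sl Non-expanding maps and Busemann functions}, Ergodic Theory Dynam. Systems {\bf 21} (2001), 1447--1457.
\bibitem{K2} A. Karlsson, {\sl Dynamics of Hilbert nonexpansive maps}, arXiv:1302.4639.
\bibitem{L} L. Lempert, {\sl Holomorphic retracts and intrinsic metrics in convex domains}, Anal. Math. {\bf 8} (1982), 257--261.
\bibitem{N} R. D. Nussbaum, {\sl Fixed point theorems and Denjoy--Wolff theorems for Hilbert's projective metric in infinite dimensions}, Topol. Methods Nonlinear Anal. {\bf 29} (2007), 199--249.
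\bibitem{Va} G. Valiron, {\sl Sur l'it\'eration des fonctions holomorphes dans un demi-plan}, Bull. Sci. Math. {\bf 55} (1931), 105--128.
\bibitem{Z} A. M. Zimmer, {\sl Characterizing domains by the limit set of their automorphism group}, Adv. Math. {\bf 308} (2017), 438--482.
\bibitem{Vis} {\sl Kobayashi visibility of $\C$-strictly convex domains}, preprint, arXiv:2612.15852.
\end{thebibliography}

\end{document}
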